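# Capacity Limits of Three-Node Full-Duplex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a wireless network of three full-duplex multi-antenna nodes, such as a base station and two users. Every node sends a private message to each of the other two and a common message to both, and the six channel matrices are arbitrary. We show that the capacity region for these nine messages is within $\kappa N$ bits of an explicit polytope defined by sixteen log-determinant inequalities, where $N$ is the largest number of antennas at a node and $\kappa$ is an absolute constant. With ranks in place of log-determinants, the same polytope is the exact capacity region of every three-node linear network over a finite field. Twelve of the inequalities are cut-set and genie-aided bounds. The other four are of a new type: they involve the channel matrix with some signs reversed, and omitting them can cause an unbounded gap. For achievability, we use feedback to convert an arbitrary channel into a combination of sixteen elementary networks without lowering any of the bounds. The result extends to networks in which some or all nodes are half-duplex.

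## I. Introduction

A full-duplex (FD) radio can be a source, a destination, and a relay at the same time. Three such radios already give rise to multiple access, broadcast, relaying, two-way relaying, noisy feedback, and interference. The three-node network, introduced by van der Meulen [1], is thus the basic model of a cell that carries uplink, downlink, and device-to-device (D2D) traffic together.

This paper determines the capacity region of the three-node Gaussian network to within a constant gap. It places no restriction on the connectivity, the numbers of antennas, or the channel matrices, and it allows all nine possible messages.

Two earlier results are closest to ours. Shen, Farsani, and Yu [2] consider an FD base station with one transmit-only user and one receive-only user. They find the capacity region for uplink, downlink, and D2D messages to within one bit in the single-antenna case, and leave the multi-antenna case with D2D open. Chaaban, Maier, Sezgin, and Mathar [3] obtain a constant gap for six private messages, assuming single antennas and real reciprocal gains. In both works, cut-set and genie-aided bounds suffice. We show that they do not suffice in general.

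For multiple antennas, the degrees-of-freedom region with private messages and generic matrices is found in [4], and the total degrees of freedom with common messages are studied in [5]. Two classes of channels with only common messages are solved in [6]. The general constant-gap theorems for relay networks [7]–[9] concern traffic patterns for which the cut-set bound is nearly tight, so they do not cover the present problem.

Table I locates the results. The contributions are as follows.

- *Achievability:* We show that two networks, used one after the other, can simulate a larger network assembled from them. This reduces every channel to sixteen elementary networks, for which five simple conversions suffice.
- *Converse:* We derive four new bounds by tracking the signal that all three nodes can compute.
- *Vector Gaussian channel:* We transfer both arguments from finite fields to Gaussian channels, with a loss linear in the number of antennas and uniform over all channel matrices.

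**Table I. Main results**

| | Achievability | Converse | Capacity region |
|---|---|---|---|
| Finite-field channel | Theorem 1 | Theorem 2 | Exact |
| Vector Gaussian channel | Theorem 3 | Theorem 4 | Theorem 5, Corollary 1 |

Several tools are borrowed. Resource inequalities and their cancellation follow [10]. The covering in Proposition 2 is an approximation in the sense of Auslander and Smalø [11], and the use of exact sequences is suggested by the theory of degenerations [12]. Lemma 3 rests on the classical structure of three subgroups [13]. Linear hashing of sums comes from [14], [15], and the removal of an auxiliary channel from a linear code comes from [16].

*Notation:* The indices $i,j,k$ are distinct elements of $\{1,2,3\}$. Logarithms are to base 2, and $(\cdot)^+$ acts componentwise. The subscript $ij$ always means "from $i$ to $j$."

Section II defines the models. Section III treats finite fields and Section IV treats Gaussian channels. Section V gives examples, and Section VI concludes.

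## II. Three-Node Network Models

Node $i$ has private messages $W_{ij},W_{ik}$ and a common message $W_i$ for both other nodes, at rates $R_{ij},R_{ik},R_i$. The nine messages are independent and uniform, and $R_\Sigma$ is the sum of their rates. The input $X_{it}$ at time $t$ depends on the messages of node $i$ and its past outputs $Y_i^{t-1}$. After $n$ channel uses, node $i$ decodes from $Y_i^n$ and its own messages. The capacity region is the closure of the set of rates attainable with vanishing error probability, and we call its points achievable.

### A. Gaussian and Finite-Field Channel Models

In the Gaussian model,
$$Y_{jt}=G_{ij}X_{it}+G_{kj}X_{kt}+Z_{jt},\tag{1}$$
where the noises $Z_{jt}\sim\mathcal{CN}(0,I)$ are independent. As in [2], self-interference has been removed and the matrices are known everywhere. By padding with zeros and rescaling, we may assume $G_{ij}\in\mathbb C^{N\times N}$ and the power constraints $\sum_t\|X_{it}\|^2\le nN$. Put $f(G)=\log\det(I+GG^H)$.

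In the finite-field model, (1) holds over a finite field with no noise. Rates and entropies are measured in field symbols, and $f(G)=\operatorname{rank}G$.

### B. The Rate Polytope

Let
$$G=\begin{bmatrix}0&G_{21}&G_{31}\\G_{12}&0&G_{32}\\G_{13}&G_{23}&0\end{bmatrix},\qquad 
\tilde G=\begin{bmatrix}0&G_{21}&-G_{31}\\-G_{12}&0&G_{32}\\G_{13}&-G_{23}&0\end{bmatrix}.\tag{2}$$
Let $b_i$, $m_j$, and $m_{jk}$ be the values of $f$ on block column $i$, block row $j$, and the two block rows $j,k$ of $G$. The sixteen *parameters* of the network are the $b_i$, the $m_j$, and
$$r_{ij}=f(G_{ij}),\qquad \sigma=f(\tilde G),\qquad \beta_i=m_j+m_k-m_{jk}.\tag{3}$$
We also write $\delta=b_1+b_2+b_3-\sigma$. Define $\mathcal P(G)$ as the set of $R\in\mathbb R_+^9$ such that, for all $i,j,k$,
$$R_{ij}+R_{ik}+R_i\le b_i,\tag{4a}$$
$$R_{ij}+R_{kj}+R_i+R_k\le m_j,\tag{4b}$$
$$R_{ij}+R_{ik}+R_{kj}+R_i+R_k\le b_i+m_j-r_{ij},\tag{4c}$$
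$$R_\Sigma\le\sigma,\tag{4d}$$
$$R_\Sigma+R_i\le\sigma+\beta_i.\tag{4e}$$
These are $3+3+6+1+3=16$ inequalities, and their right-hand sides determine the parameters. Since $f$ is monotone and subadditive in rows and columns, $\beta_i\ge0$, and every inequality containing $R_{ij}$ has right-hand side at least $r_{ij}$.

## III. Finite-Field Channel Model

The proofs in this section use only a short list of rules. In particular, they never choose a complement of a subspace. This is what allows them to be reused for Gaussian channels.

### A. Alphabets and Simulation

An *alphabet* $M$ is a finite-dimensional vector space, its *length* $\ell(M)$ is its dimension, and a *map* is a linear map. A *network* $\mathsf G$ consists of alphabets $\mathcal X_i,\mathcal Y_j$ and maps $g_{ij}:\mathcal X_i\to\mathcal Y_j$, with outputs $y_j=g_{ij}x_i+g_{kj}x_k$. Its parameters are defined as above, with $f$ the length of the image. They are additive under parallel composition, which we write as $+$.

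A network is *elementary* if all its inputs range over one alphabet and each output component is an input or a sum of two inputs.

Write $\mathsf G\to\mathsf G'$ if, for every $\epsilon>0$ and all large $n$, at most $(1+\epsilon)n$ uses of $\mathsf G$ can simulate $n$ uses of $\mathsf G'$ whose inputs are given in advance. The error probability must vanish uniformly over the inputs. The uses of $\mathsf G$ must form a bounded number of batches, with adaptation only between batches.

Replacing each batch by a simulation shows that $\to$ is transitive. Running simulations side by side shows that it is additive. If one use of $\mathsf G'$ can be simulated by using $\mathsf G_1,\dots,\mathsf G_s$ once each in turn, then block Markov pipelining gives $\mathsf G_1+\dots+\mathsf G_s\to\mathsf G'$. By induction,
$$\mathsf G+\mathsf H\to\mathsf G'+\mathsf H\quad\Longrightarrow\quad h\mathsf G+\mathsf H\to h\mathsf G'+\mathsf H\quad\text{for all integers }h\ge1.\tag{5}$$

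In this section, $\mathsf G\succeq\mathsf G'$ means that $\mathsf G+\mathsf H\to\mathsf G'+\mathsf H$ for some network $\mathsf H$, by error-free linear protocols. The following rules are immediate.

- **(R1)** Kernels, images, quotients, and finite direct sums of alphabets are alphabets. A bijective map has an inverse map and preserves length. Also, $\ell(M)=\ell(M')+\ell(M/M')$.
- **(R2)** A node can apply any map to a symbol it knows. If node $i$ knows $z\in M$ and node $j$ knows $z$ modulo $M'$, a link of length $\ell(M')$ from $i$ to $j$ lets them *agree* on $z$. Nodes that agree on $z$ can choose the same preimage of $z$ under a surjective map.
- **(R3)** The relation $\succeq$ is transitive and additive, and a term occurring on both sides can be cancelled.
- **(R4)** Up to $\succeq$ in both directions, an elementary network $\mathsf E$ depends on its alphabet only through the length $\lambda$. We denote it by $\lambda\mathsf E$.

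By (R3), a term with a negative coefficient can be read as belonging to the other side.

We may assume that networks are *reduced*, meaning that $\mathcal X_i\to\mathcal Y_j\oplus\mathcal Y_k$ is injective and $\mathcal X_i\oplus\mathcal X_k\to\mathcal Y_j$ is onto. Put $\mathcal X=\mathcal X_1\oplus\mathcal X_2\oplus\mathcal X_3$ and
$$J_i=\{x\in\mathcal X:x_i=0,\ y_i=0\},\qquad J=J_1+J_2+J_3,$$
$$\Delta=\{(d_1,d_2,d_3)\in J_1\oplus J_2\oplus J_3:d_1+d_2+d_3=0\}.$$
After one channel use, node $i$ knows exactly $x$ modulo $J_i$. In a reduced network, $J_i\cap J_j=0$.

**Lemma 1.** *We have $\Delta\cong\{x:g_{ij}x_i=g_{kj}x_k\text{ for all }j\}$, and*
$$\ell(\Delta)=\delta,\qquad \ell(\mathcal X/J)=m_1+m_2+m_3-\sigma,\qquad \ell\big(\mathcal X/(J+\mathcal X_j+\mathcal X_k)\big)=\beta_i .$$

*Proof:* Every element of $\Delta$ has the form $d_1=(0,x_2,-x_3)$, $d_2=(-x_1,0,x_3)$, $d_3=(x_1,-x_2,0)$. The conditions $d_j\in J_j$ say that $\tilde Gx=0$. This gives the isomorphism and $\ell(\Delta)=\delta$. The second length follows from $\ell(J_i)=b_j+b_k-m_i$ and $\ell(J)=\sum_i\ell(J_i)-\delta$.

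The projection of $J_j$ on $\mathcal X_i$ is $Q_j=g_{ij}^{-1}(g_{kj}\mathcal X_k)$, so the last quotient is $\mathcal X_i/(Q_j+Q_k)$. The cokernel of $\mathcal X\to\mathcal Y_j\oplus\mathcal Y_k$ has length $\beta_i$. It equals $\mathcal X_i/Q_j\oplus\mathcal X_i/Q_k$ modulo the diagonal, which is again $\mathcal X_i/(Q_j+Q_k)$. ∎

### B. Achievability for Finite-Field Model

Table II lists sixteen elementary networks and their parameters per unit length. In each of them, $r_{ij}=1$ if $x_i$ reaches node $j$, and $r_{ij}=0$ otherwise. All the $\beta$ parameters vanish, except that $\beta_i=1$ for $\mathsf B_i$.

**Table II. Sixteen elementary networks**

| | $y_i$ | $y_j$ | $y_k$ | $(b_i,b_j,b_k)$ | $(m_i,m_j,m_k)$ | $\sigma$ |
|---|---|---|---|---|---|---|
| $\mathsf L_{ij}$ | – | $x_i$ | – | $(1,0,0)$ | $(0,1,0)$ | 1 |
| $\mathsf B_i$ | – | $x_i$ | $x_i$ | $(1,0,0)$ | $(0,1,1)$ | 1 |
| $\mathsf P_i$ | $x_j+x_k$ | $x_k$ | $x_j$ | $(0,1,1)$ | $(1,1,1)$ | 2 |
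| $\mathsf F_i$ | $(x_j,x_k)$ | $x_i+x_k$ | $x_i+x_j$ | $(1,1,1)$ | $(2,1,1)$ | 3 |
| $\mathsf S$ | $x_j+x_k$ | $x_i+x_k$ | $x_i+x_j$ | $(1,1,1)$ | $(1,1,1)$ | 2 |

Delivering the messages amounts to simulating $\mathsf R=\sum R_{ij}\mathsf L_{ij}+\sum R_i\mathsf B_i$. Over a finite field, all coefficients below are integers.

**Proposition 1.** *Let $\mathsf E$ be a linear combination of the networks in Table II in which the coefficient of $\mathsf S$ is nonnegative. If $R\ge0$ satisfies (4) with the parameters of $\mathsf E$, then $\mathsf E\succeq\mathsf R$.*

*Proof:* Table III gives five conversions. By Table II, each lowers the listed right-hand sides of (4) by one and leaves all others unchanged.

**Table III. Conversions**

| | Conversion | Protocol | Bounds lowered |
|---|---|---|---|
| 1 | $\mathsf S\succeq\mathsf P_i$ | Node $i$ is silent. | (4a) for $i$ |
| 2 | $\mathsf P_j+\mathsf P_k\succeq\mathsf B_1+\mathsf B_2+\mathsf B_3$ | Node $i$ uses the same input twice. | (4a) for $i$, and (4d) |
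| 3 | $\mathsf P_j\succeq\mathsf L_{ik}+\mathsf L_{ki}$ | Node $j$ ignores its output. | (4b) for $j$ |
| 4 | $\mathsf L_{ik}+\mathsf P_i\succeq\mathsf F_k$ | Node $k$ receives $x_i$, then inputs $x_i+x_k$. | (4c) for $(i,j)$ |
| 5 | $\mathsf F_i+\mathsf B_i\succeq\mathsf P_j+\mathsf P_k$ | Node $i$, with inputs $a$ for $\mathsf P_j$ and $a'$ for $\mathsf P_k$, inputs $a+a'$, then broadcasts $a+x_k$. | (4e) for $i$ |

Only $\mathsf S$ has $\delta\ne0$, so the value of $\delta$ for $\mathsf E$ is the coefficient of $\mathsf S$. The three slacks in (4a) add up to $\delta$ plus the slack in (4d). We can therefore split the $i$th of them as $s_i'+s_i''$, with nonnegative terms, so that $\sum_i s_i''$ is the slack in (4d).

Apply conversions 1 and 2 in amounts $s_i'$ and $s_i''$. Apply conversions 3–5 in amounts equal to the corresponding slacks. The resulting combination meets all of (4) with equality at $R$. So does $\mathsf R$, and hence the two have the same parameters.

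It remains to see that the parameters determine the coefficients. They can be read off in order:

- $\delta$ gives $\mathsf S$, and $\beta_i$ gives $\mathsf B_i$.
- After removing these, put $v_j=r_{ij}+r_{kj}-m_j$. Then $v_j+v_k-(r_{ij}+r_{ik}-b_i)$ gives $\mathsf F_i$.
- After removing these too, $v_i$ gives $\mathsf P_i$, and finally $r_{ij}$ gives $\mathsf L_{ij}$. ∎

We now reduce an arbitrary network to such a combination. A *diagram* $D$ consists of six alphabets on a hexagon, in the cyclic order $T_1,V_2,T_3,V_1,T_2,V_3$, with a map $\varphi_{ij}:V_j\to T_i$ on each edge. Maps of diagrams commute with the $\varphi_{ij}$. Kernels and quotients are taken vertex by vertex.

A diagram defines a reduced network $\mathsf N(D)$. Node $i$ inputs $(u_i,a_{ij},a_{ik})\in T_i\oplus V_j\oplus V_k$, and node $j$ receives
$$\big(a_{ij}+a_{kj},\ \ u_i-\varphi_{ij}a_{ij},\ \ u_k-\varphi_{kj}a_{kj}\big).\tag{6}$$
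This network has $r_{ij}=\ell(T_i)+\ell(V_j)$. By Lemma 1 and its proof, it also satisfies
$$\begin{gathered}b_i=r_{ij}+r_{ik}-\ell(T_i),\qquad m_j=r_{ij}+r_{kj}-\ell(V_j),\qquad \beta_i=\ell\big(T_i/(\varphi_{ij}V_j+\varphi_{ik}V_k)\big),\\ \Delta\cong\Delta(D):=\{s\in V_1\oplus V_2\oplus V_3:\varphi_{ij}s_j=\varphi_{ik}s_k\text{ for all }i\}.\end{gathered}\tag{7}$$

Conversely, given a reduced network $\mathsf G$, put
$$E_{ij}=g_{ij}\mathcal X_i,\qquad V_j=E_{ij}\cap E_{kj},\qquad T_i=\mathcal X_i/(\ker g_{ij}+\ker g_{ik}).$$
Let $\pi_{ij}:E_{ij}\to T_i$ be the natural surjection and $\varphi_{ij}$ its restriction to $V_j$. This is the *diagram of $\mathsf G$*. Here $V_j$ is where signals collide at node $j$, and $T_i$ is the part of $x_i$ that reaches both receivers.

**Lemma 2.** *If $D$ is the diagram of $\mathsf G$, then*
$$\mathsf G\succeq\mathsf N(D)+\sum_{i\ne j}\big(r_{ij}-\ell(T_i)-\ell(V_j)\big)\mathsf L_{ij},$$
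*and the two sides have the same parameters.*

*Proof:* A pair $(e,e')\in E_{ij}\oplus E_{ik}$ equals $(g_{ij}x_i,g_{ik}x_i)$ for some $x_i$ exactly when $\pi_{ij}e=\pi_{ik}e'$. Together with Lemma 1 and $Q_j=g_{ij}^{-1}(V_j)$, this shows that $\mathsf G$ also satisfies (7). The parameters therefore agree.

Let node $i$ hold an input of $\mathsf N(D)$ and extra symbols $w_{ij}\in\ker\pi_{ij}$. It chooses a preimage of $u_i-\varphi_{ij}a_{ij}$ under $\pi_{ij}$ and adds $w_{ij}$ to obtain $e_{ij}$. It then transmits the $x_i$ with $g_{ij}x_i=e_{ij}+a_{ij}$ and $g_{ik}x_i=e_{ik}+a_{ik}$.

From $y_j$ modulo $E_{kj}$, node $j$ knows $e_{ij}$ modulo $V_j$. A link $\ell(V_j)\mathsf L_{ij}$ gives it $e_{ij}$. It thus learns $u_i-\varphi_{ij}a_{ij}$, agrees on it with node $i$, and subtracts the chosen preimage to get $w_{ij}$. It does the same for node $k$, and computes $a_{ij}+a_{kj}=y_j-e_{ij}-e_{kj}$. Since $\ell(\ker\pi_{ij})=r_{ij}-\ell(T_i)$, the claim follows. ∎

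The next lemma is the main use of feedback.

**Lemma 3 (Gluing).** *Let $\hat D\to D$ be a surjective map of diagrams with kernel $K$. If $\Delta(\hat D)\to\Delta(D)$ has a right inverse map $\varsigma$, then $\mathsf N(D)+\mathsf N(K)\succeq\mathsf N(\hat D)$.*

*Proof:* Hats denote objects of $\mathsf N(\hat D)$. By (6), $J_j$ is parametrized freely by $a_{ij}=-a_{kj}\in V_j$, $a_{ik}\in V_k$, and $a_{ki}\in V_i$. Hence $\hat J_j\to J_j$ is onto.

Given an input $\hat x$, the nodes first send its image $x$ through $\mathsf N(D)$. They then construct a preimage $\hat x^0$ of $x$ that each node $i$ knows modulo $\hat J_i$.

1. All nodes know $x$ modulo $J$. They agree on a point $s$ with $x-s\in J$, and on a preimage $\hat s$.
2. Nodes $i$ and $j$ know $x-s$ modulo $J_i+J_j$. They agree on $z_k\in J_k$ with $x-s-z_k\in J_i+J_j$, and on a preimage $\hat z_k\in\hat J_k$.
3. The remainder $z=x-s-z_1-z_2-z_3$ lies in $Q=\bigcap_{i<j}(J_i+J_j)$. Node $i$ knows $z$ modulo $J_i$.

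Every $z\in Q$ has a unique expression $z=d_1+d_2'$ with $d,d'\in\Delta$. To see this, write $z=a_1+a_2$ with $a_1\in J_1$ and $a_2\in J_2$. Membership in $J_2+J_3$ makes $a_1$ the first component of an element of $\Delta$. Membership in $J_1+J_3$ makes $a_2$ the second component of one. Uniqueness follows from $J_i\cap J_j=0$.

Define the map $\psi(z)=(\varsigma d)_1+(\varsigma d')_2$, which gives a preimage of $z$. If $z$ lies in $J_1$, $J_2$, or $J_3$, then $d'=0$, $d=0$, or $d=d'$, respectively. Thus $\psi(Q\cap J_i)\subseteq\hat J_i$, and node $i$ knows $\psi(z)$ modulo $\hat J_i$. So
$$\hat x^0=\hat s+\hat z_1+\hat z_2+\hat z_3+\psi(z)$$
has the required property.

Node $i$ now knows its own input $\hat x_i^0$ and output $\hat y_i^0$ at this point. It sends $\hat x_i-\hat x_i^0$ through $\mathsf N(K)$, receives $\hat y_i-\hat y_i^0$, and adds $\hat y_i^0$. ∎

Let $\omega$ be an arc of the hexagon or the whole hexagon. Write $\omega\otimes M$ for the diagram with $M$ at the vertices of $\omega$, identity maps between them, and zero elsewhere.

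The network $\mathsf N(\omega\otimes M)$ is an elementary network plus one link for each edge inside $\omega$. Indeed, on such an edge, node $i$ can use $u_i-a_{ij}$ as a free input in place of $a_{ij}$, and node $j$ can add it to its first output. The sets
$$\{T_i\},\qquad\{T_j,V_i,T_k\},\qquad\text{all vertices but }V_i,\qquad\text{all vertices}\tag{8}$$
give $\mathsf B_i$, $\mathsf P_i$, $\mathsf F_i$, and $\mathsf S$, respectively.

Let $D^\omega$ be the alphabet of tuples $(z_v)$, with $z_v$ in the alphabet of $D$ at vertex $v$, that vanish outside $\omega$ and satisfy $\varphi_{ij}z_{V_j}=z_{T_i}$ whenever $V_j\in\omega$. For a list $\Omega$ of such sets, taking the $v$th coordinate at vertex $v$ defines a map of diagrams
$$\hat D=\bigoplus_{\omega\in\Omega}\omega\otimes D^\omega\longrightarrow D.\tag{9}$$
Let $K$ be its kernel. For $\omega\in\Omega$, the map $\hat D^\omega\to D^\omega$ is onto, because the tuple that equals $z$ at every vertex of the summand $\omega\otimes D^\omega$ maps to $z$. Its kernel is $K^\omega$. Hence
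$$\ell(\hat D^\omega)=\ell(K^\omega)+\ell(D^\omega),\qquad\omega\in\Omega.\tag{10}$$

**Proposition 2.** *For every reduced network $\mathsf G$, there is a linear combination $\mathsf E$ of the networks in Table II such that $\mathsf G\succeq\mathsf E$ and the two have the same parameters. The coefficient of $\mathsf S$ is $\delta\ge0$.*

*Proof:* By Lemma 2, it suffices to treat $\mathsf N(D)$. Let $\Omega$ consist of the ten sets in (8). The first two types make (9) onto at every vertex.

The first three types have $\Delta=0$, and $D^\omega\cong\Delta(D)$ for the whole hexagon. So $\Delta(\hat D)\to\Delta(D)$ is an isomorphism and $\Delta(K)=0$. Lemma 3 gives
$$\mathsf N(D)+\mathsf N(K)\succeq\mathsf N(\hat D).\tag{11}$$

We next build $\mathsf N(K)$ from elementary networks. Each set in (8) contains both neighbors of each of its $V$-vertices. Thus $\hat D$, and hence $K$, is a subdiagram of the diagram with $M=\bigoplus_\omega D^\omega$ at all six vertices and identity maps. So $K$ consists of subalphabets $V_j',T_i'$ of $M$ with $V_j'\subseteq T_i'\cap T_k'$. The condition $\Delta(K)=0$ says that $V_1'\cap V_2'\cap V_3'=0$.

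Put $I_i=V_j'\cap V_k'$. The sum $I=I_1+I_2+I_3$ is direct, since $I_i\cap(I_j+I_k)$ lies in the triple intersection. Define $K_1\subseteq K_2\subseteq K$ as follows:

- $K_1$ has $I_i+I_k$ at $V_j$ and $I$ at every $T_i$.
- $K_2$ has $V_j'$ at $V_j$ and $V_j'+V_k'$ at $T_i$.

Then $K_1$ is a direct sum of diagrams of the third type in (8), with alphabets $I_i$. The quotient $K_2/K_1$ is a direct sum of the second type, because
$$(V_j'+V_k')/I\cong V_j'/(I_i+I_k)\ \oplus\ V_k'/(I_i+I_j).$$
The quotient $K/K_2$ is a direct sum of the first type. Both quotients have $\Delta=0$. Two applications of Lemma 3 give $\mathsf N(K^*)\succeq\mathsf N(K)$, where $K^*=K_1\oplus K_2/K_1\oplus K/K_2$. With (11),
$$\mathsf N(D)\succeq\mathsf N(\hat D)-\mathsf N(K^*),$$
which is a combination of the required kind.

The diagrams $K^*$ and $K$ have the same vertex lengths, $\delta$, and $\beta_i$. These quantities are also additive over $K,\hat D,D$. For $\beta_i$, this follows from (10), since $\beta_i=\ell(T_i)-\ell(V_j)-\ell(V_k)+\ell(D^\omega)$ when $\omega$ omits only $V_i$. By (7), all parameters agree. ∎

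**Theorem 1.** *In the finite-field model, every $R\in\mathcal P(G)$ is achievable by linear codes.*

*Proof:* Rational points are dense in $\mathcal P(G)$, so by taking parallel channel uses we may assume that $R$ is integral. Propositions 1 and 2 and (5) give $h\mathsf G+\mathsf H\to h\mathsf R$ for a fixed $\mathsf H$ and every $h$.

In the resulting linear code for $n$ uses of $h\mathsf R$, at most $c_0n$ symbols enter $\mathsf H$, where $c_0$ does not depend on $h$. Restrict each message to the subspace on which its contribution to all these symbols is zero. By linearity, $\mathsf H$ then carries only zeros and can be removed. Each rate per use of $\mathsf G$ drops by at most $c_0/h$. Let $h\to\infty$. ∎

### C. Converse for Finite-Field Model

**Theorem 2.** *In the finite-field model, every achievable $R$ satisfies (4). Hence the capacity region is $\mathcal P(G)$.*

*Proof:* For later use, allow node $i$ independent private randomness $\xi_i$. Let $\Theta_i$ consist of $\xi_i$ and the messages of node $i$. Let $C$ and $C_i$ be the classes of the channel input modulo $J$ and modulo $J+\mathcal X_j+\mathcal X_k$. Put $c=\ell(\mathcal X/J)$.

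For any input distribution and subalphabets $Q,Q'$ of $\mathcal X$,
$$H(x\bmod Q\mid x\bmod Q')\le\ell\big((Q+Q')/Q\big).\tag{12}$$
With Lemma 1, this gives at every time
$$\begin{gathered}H(Y_j)\le m_j,\qquad H(Y_j,Y_k|X_j,X_k)\le b_i,\qquad H(Y_k|Y_j,X_j,X_k)\le b_i-r_{ij},\\
H(C|X_i,Y_i)=H(C_i|X_i)=H(C_i|C)=0,\qquad H(C)\le c,\\
H(Y_i|X_i,C)\le m_i-c+\beta_i,\qquad H(C|C_1,C_2,C_3)\le c-\textstyle\sum_i\beta_i.\end{gathered}\tag{13}$$
For the last line, note that $(J\cap(\mathcal X_j+\mathcal X_k))/J_i$ has length $m_i-c+\beta_i$. Also, $x\mapsto(C_1,C_2,C_3)$ is onto, because $C_i$ depends only on $x_i$.

We omit the $o(n)$ terms from Fano's inequality. We have
$$n(R_{ij}+R_{ik}+R_i)\le H(Y_j^n,Y_k^n|\Theta_j,\Theta_k),$$
$$n(R_{kj}+R_k)\le H(Y_j^n)-H(Y_j^n|\Theta_j,\Theta_k).$$
Since $X_{jt}$ is a function of $(\Theta_j,Y_j^{t-1})$, the chain rule and (13) show that the first inequality gives (4a) and the sum of the two gives (4c). The bound $H(Y_j^n)\le nm_j$ gives (4b).

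For the new bounds, let $\Theta_i^+$ consist of $\Theta_i$ and the messages intended for node $i$, whose total rate is $\rho_i$. Then
$$n\rho_i\le H(Y_i^n,C^n|\Theta_i)-H(C^n|\Theta_i^+).$$
Let $W_0=(W_1,W_2,W_3)$ and $\Xi_i=(W_{jk},W_{kj},\xi_{i+1})$, with indices modulo 3. These four variables are independent, and $\Theta_i^+$ is a function of $(W_0,\Xi_j,\Xi_k)$. Therefore
$$\sum_iH(C^n|\Theta_i^+)\ge\sum_iI(\Xi_i;C^n|W_0,\Xi_j,\Xi_k)+H(C^n|W_0,\Xi_1,\Xi_2,\Xi_3)\ge H(C^n|W_0).$$
Summing over $i$ gives
$$n(R_\Sigma+R_1+R_2+R_3)\le\sum_iH(Y_i^n,C^n|\Theta_i)-H(C^n|W_0).\tag{14}$$

To obtain (4e), substitute $H(C^n|W_0)\ge H(C^n|\Theta_i)-n(R_j+R_k)$. By (13),
$$\begin{aligned}n(R_\Sigma+R_i)&\le H(Y_i^n|C^n,\Theta_i)+H(Y_j^n,C^n|\Theta_j)+H(Y_k^n,C^n|\Theta_k)\\&\le n(m_i-c+\beta_i+m_j+m_k)=n(\sigma+\beta_i).\end{aligned}$$

To obtain (4d), substitute $H(C^n|W_0)\ge H(C^n)-n(R_1+R_2+R_3)$ instead. Let $H_t$ denote entropy of the time-$t$ variables conditioned on the past of $C$. Then
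$$nR_\Sigma\le\sum_t\Big[\sum_iH_t(C|X_i)-H_t(C)\Big]+n\sum_i(m_i-c+\beta_i).$$
By (13), each bracket is at most
$$2H_t(C)-\sum_iH_t(C_i)\le H_t(C)+H_t(C|C_1,C_2,C_3)\le2c-\sum_i\beta_i .$$
Hence $R_\Sigma\le m_1+m_2+m_3-c=\sigma$. ∎

*Remark 1.* Inequalities (4a) and (4b) are cut-set bounds, and (4c) is the matrix form of the genie-aided bounds in [2], [3]. Inequalities (4d) and (4e) reflect that each private message is unwanted at one node, so a signal heard by everyone cannot be fully useful to everyone.

## IV. Vector Gaussian Channel Model

We replace subspaces by ellipsoids and dimension by logarithmic volume. To obtain uniform constants, we treat all channels at once. Every object in this section is a family indexed by the channel, including its size $N$, and every $O(\cdot)$ is uniform over the family. Complex spaces are regarded as real spaces.

### A. Gaussian Alphabets

Let $\Phi$ be a family of real matrices with $O(N)$ rows and columns. Its *body* $A$ is the abelian group of all families $\Phi u$ with $\|u\|=O(\sqrt N)$. Its ellipsoid is $A^\circ=\{\Phi u:\|u\|\le\sqrt N\}$.

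An *alphabet* is now a quotient $M=A/Z$ of bodies $Z\subseteq A$ whose ellipsoids span the same space. One should think of $A$ as the signal range and $Z$ as the noise level. The *length* is
$$\ell(M)=\log\big(\operatorname{vol}A^\circ/\operatorname{vol}Z^\circ\big),$$
which is defined up to $O(N)$. A *map* is a homomorphism induced by a family of linear maps. A node *knows* an element if it holds a representative, and nodes *agree* on it if they hold the same representative.

In one use of a network, each node chooses a point in the signal ellipsoid of its input alphabet. Each output is corrupted by an arbitrary error in its noise ellipsoid.

With $A$ the body of the identity matrix, the channel (1) defines the reduced bounded-noise network
$$\mathcal X_i=A/(A\cap G_{ij}^{-1}A\cap G_{ik}^{-1}A),\qquad\mathcal Y_j=(G_{ij}A+G_{kj}A+A)/A.\tag{15}$$
For any complex matrix $G'$ of size $O(N)$, the singular value decomposition gives $\ell((G'A+A)/A)=f(G')+O(N)$. So (15) has the parameters of Section II-B up to $O(N)$.

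Fix a set $\Gamma$ of directions $(i,j)$ that is *transitive*: $(i,k),(k,j)\in\Gamma$ implies $(i,j)\in\Gamma$. Consider networks with $g_{ij}=0$ outside $\Gamma$. Now $\mathsf G\succeq\mathsf G'$ means that $\mathsf G\to\mathsf G'$ holds after adding to $\mathsf G$ noiseless *side links* of $O(N)$ bits in the directions of $\Gamma$.

**Lemma 4.** *Rules (R1)–(R4) hold for Gaussian alphabets, with lengths understood up to $O(N)$ and with communication in (R2) restricted to $\Gamma$. A simulation described in terms of group elements, with a bounded number of steps, proves the corresponding relation $\succeq$. Moreover, side links let node $j$ recover exactly the sum of the two rounded contributions to its output.*

*Proof:* See Appendix A. ∎

Thus Lemma 2 holds for every $\Gamma$. Lemma 3 holds whenever each pair of nodes is joined in at least one direction, since by transitivity some node then reaches both others and can lead step 1. Propositions 1 and 2 hold, with real coefficients, when $\Gamma$ contains all six directions. In the remaining cases the networks $\mathsf F_i$ are unavailable, and we use the following substitute.

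**Proposition 3.** *If $\Gamma$ does not contain all six directions, then every reduced network satisfies $\mathsf G\succeq\mathsf E$ for a combination $\mathsf E$ of boundedly many elementary networks with nonnegative coefficients. The parameters of $\mathsf G$ and $\mathsf E$ agree up to $O(N)$.*

*Proof:* See Appendix B. ∎

### B. Achievability for Vector Gaussian Model

**Theorem 3.** *There is an absolute constant $\kappa$ such that $(R-\kappa N)^+$ is achievable for every $R\in\mathcal P(G)$.*

*Proof:* Treating $h$ channel uses as one multiplies $N$, the parameters, and the rates by $h$. We may therefore assume that every $r_{ij}\le N^2$.

*Step 1: Coding with side links.* We claim that some absolute integer $\kappa_0$ has the following property. Suppose $G$ vanishes outside a transitive $\Gamma$. Suppose that, at $R'\ge0$, each inequality in (4) has either zero left-hand side or slack at least $\kappa_0N$. Then the channel, together with $\kappa_0N$-bit links in the directions of $\Gamma$, delivers $R'$ in the sense of $\to$. This remains true under arbitrary extra interference of norm at most $2\sqrt N$ per receiver and channel use.

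First, the channel simulates (15). Over $n$ uses, the noise and extra interference at node $j$ have total norm $O(\sqrt{nN})$ with probability tending to one. Each transmitter connected to $j$ sends an $O(nN)$-bit linear hash of its rounded contributions, as in Appendix A. Node $j$ recovers their exact sums, which are valid outputs of (15).

If $\Gamma$ contains all six directions, apply Proposition 2. Add $O(N)$ units of every link, so that the bounds of the combination dominate those of $G$. Then apply Proposition 1.

Otherwise, apply Proposition 3 and choose a prime $p\in[2^N,2^{N+1}]$. For a term of length $\lambda$, put $d=\lfloor\lambda/\log p\rfloor=O(N)$. By (R4), this term can use a $d$-dimensional alphabet whose signal ball is $p$ times its noise ball. It then carries vectors in $\{0,\dots,p-1\}^d$ and delivers exact sums, which can be reduced modulo $p$. We obtain a network over $\mathbb F_p$ whose parameters, in bits, are within $O(N)$ of those of $G$. Theorem 1 proves the claim.

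*Step 2: Removing weak links.* Put $\theta=7\kappa_0N$. While some link has $r_{ij}<\theta$ and $\|G_{ij}\|>1$, let node $i$ precode by $\Lambda=(I+G_{ij}^HG_{ij})^{-1/2}$. This makes $\|G_{ij}\Lambda\|\le1$ and increases no norm, so it happens at most six times.

Each such step lowers the value of $f$ on any submatrix by at most $\theta$. Indeed, extend $\Lambda$ by the identity on the other inputs. Then $I+\Lambda B^HB\Lambda\ge\Lambda(I+B^HB)\Lambda$ for every $B$, and $\log\det\Lambda^2=-r_{ij}$.

Afterwards, call a link *strong* if $r_{ij}\ge\theta$. The other links have norm at most one. Treat them as extra interference and set their matrices to zero, which moves each singular value by $O(1)$. The resulting matrix $G'$ has parameters within $O(N)$ of those of $G$. Let $\Gamma$ be the transitive closure of the strong links.

*Step 3: Supplying the side links.* Obtain $R'$ from $(R-\kappa N)^+$ by adding $\kappa_0N$ to each $R_{ij}$ with $(i,j)\in\Gamma$. We check the hypothesis of Step 1 for $G'$.

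If an inequality contains a component of $R$ exceeding $\kappa N$, its slack at $R'$ is at least $\kappa N-O(N)$. This is enough for a large absolute $\kappa$.

Otherwise, its left-hand side is at most $6\kappa_0N$. If that side is nonzero, it contains some $R_{ij}$ with $(i,j)\in\Gamma$. Every inequality containing $R_{ij}$ also contains $R_{ik}$ or $R_{kj}$, so this one contains the rate of a strong link. Its right-hand side is then at least $\theta$, and its slack is at least $\kappa_0N$.

By Step 1, the channel and the side links $\mathsf H$ deliver $(R-\kappa N)^+$ together with a new copy of $\mathsf H$. By (5), one copy of $\mathsf H$ suffices for any number $h$ of copies of the channel. That copy can be supplied by a fixed number of further copies of the channel, using point-to-point codes along strong links. Let $h\to\infty$. ∎

### C. Converse for Vector Gaussian Model

**Theorem 4.** *Every achievable $R$ satisfies (4) with each right-hand side increased by $O(N)$.*

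*Proof:* We first make the outputs discrete. Given the inputs, the fractional part of each real coordinate of $Y_{jt}$ has a wrapped Gaussian density, which is at most $1+2\sum_{s\ge1}e^{-\pi^2s^2}<2$.

Let $\xi_j$ contain an independent list of uniform samples from $[0,1)$ for each coordinate and time. Generate the fractional part by rejection sampling from this list, accepting each sample with probability half its density. Then draw the integer part from its conditional law.

Let $O_{jt}$ consist of the accepted indices and the integer parts. Node $j$ reconstructs a correctly distributed $Y_{jt}$ from $(O_{jt},\xi_j)$. Each index is geometric with entropy 2 bits.

Let $x$ be the input vector at time $t$, and put $\eta_t=N+\mathbb E\|x\|^2$. For a subalphabet $Q\subseteq\mathcal X$, let $\langle Q\rangle$ be $x$ rounded in the coordinates of $\mathcal X/Q$ defined in Appendix A. It confines $x$ to a translate of the signal ellipsoid of $Q$.

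By the counting bound (16), inequality (12) holds for these rounded variables up to $O(N)$. Likewise, $(\langle Q\rangle,\langle Q'\rangle)$ determines $\langle Q\cap Q'\rangle$ up to $O(N)$ bits.

An integer vector with $O(N)$ coordinates and second moment $O(\eta_t)$ has entropy $O(\eta_t)$. This applies to $\langle\mathcal X\rangle$. It also applies to the difference between the integer part of $Y_{jt}$ and the rounded noiseless output. So, up to $O(\eta_t)$ bits, $O_{jt}$ and $\langle\ker y_j\rangle$ determine each other, and $X_{it}$ determines $\langle\mathcal X_j+\mathcal X_k\rangle$.

Consequently, (13) holds up to $O(\eta_t)$ with $O_j$ in place of $Y_j$, $C=\langle J\rangle$, and $C_i=\langle J+\mathcal X_j+\mathcal X_k\rangle$. The proof of Theorem 2 uses the channel only through (13) and the discreteness of these variables. Since $\sum_t\eta_t\le4nN$, it gives the result. ∎

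### D. Capacity Region to Within a Constant Gap

Theorems 3 and 4 give the main result.

**Theorem 5.** *There is an absolute constant $\kappa$ such that, for every $N$ and every three-node Gaussian network with at most $N$ antennas per node:*

1. *if $R\in\mathcal P(G)$, then $(R-\kappa N)^+$ is achievable;*
2. *if $R$ is achievable, then $(R-\kappa N)^+\in\mathcal P(G)$.*

*Remark 2.* The vector cellular network with D2D left open in [2] is the case $G_{21}=G_{31}=G_{32}=0$ with three private messages. The network of [3] is the scalar reciprocal case without common messages.

Suppose now that some nodes are half-duplex. A *mode* $s$ specifies whether each of them transmits or receives. Let $G^s$ be $G$ with the corresponding block rows and columns set to zero. For a distribution $w$ on the modes, let $\mathcal P_w$ be given by (4) with the parameters of $G^s$ averaged under $w$.

**Corollary 1.** *For any set of half-duplex nodes, Theorem 5 holds with $\bigcup_w\mathcal P_w$ in place of $\mathcal P(G)$, even if the nodes choose their modes adaptively.*

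*Proof:* For rational $w$, combine $h$ channel uses with the right mode frequencies into one block-diagonal network with $hN$ antennas. The parameters add, and Theorem 3 loses $\kappa hN$ bits per $h$ uses. Other $w$ follow by continuity.

For the converse, append the mode to $C$ and to each $O_j$. This costs at most 3 bits in each per-letter entropy. Bound the per-letter expressions conditionally on the mode, and let $w$ be its time-averaged distribution. ∎

## V. Examples

Two examples show that the new bounds are needed. Rates are in units of $\log\rho^2$ as $\rho\to\infty$, and bounded terms are ignored.

### A. Private Messages Only

Let nodes 1 and 2 have inputs $(x_1,x_1')$ and $(x_2,x_2')$, let node 3 be silent, and let the noiseless outputs be
$$y_1=\rho x_2,\qquad y_2=\rho x_1,\qquad y_3=\rho\,(x_1,\ x_2,\ x_1'+x_2').$$
Then $b=(2,2,0)$, $m=(1,1,3)$, $r_{12}=r_{21}=1$, and $r_{13}=r_{23}=2$. The point $R_{12}=R_{21}=R_{13}=R_{23}=1$ satisfies (4a)–(4c). But $\sigma=3$, so it violates (4d). The cut-set and genie-aided bounds (4a)–(4c) are thus loose by an unbounded amount.

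### B. Single Antennas With a Common Message

Let $G_{13}=\rho^2$, $G_{12}=G_{23}=G_{31}=\rho$, and $G_{21}=G_{32}=0$. Then $b=(2,1,1)$, $m=(1,1,2)$, $\sigma=3$, and $\beta_3=0$. The point $R_{13}=R_{23}=R_3=1$ satisfies (4a)–(4d), whereas (4e) would require $4\le3$.

## VI. Conclusion

Sixteen inequalities describe the capacity region of the three-node network with all private and common messages. They are exact for linear channels over finite fields, and tight to within a constant number of bits per antenna for Gaussian channels. Sixteen elementary networks and five conversions attain them. We have not evaluated $\kappa$, and the value implicit in the proof is far larger than the one-bit gap known for the scalar network of [2]. Finding a small constant, and allowing correlated receiver noises, are natural next questions.

## Appendix A: Proof of Lemma 4

*Uniform constants.* The inclusion $A\subseteq A'$ holds exactly when $A^\circ\subseteq cA'^\circ$ for one constant $c$. To see this, choose a worst point of $A^\circ$ for each channel.

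The same argument applies to protocols. If a signal or error lies in a given body for every family of inputs and noises, then choosing a nearly worst run for each channel shows that it lies in a fixed multiple of that body's ellipsoid. Each step of a bounded protocol can therefore be designed with uniform constants.

*Rule (R1).* Linear images, sums, and products of bodies are bodies. For a linear map $g$ into the span of $Z'$, the group $A\cap g^{-1}(Z')$ is the body of the Euclidean norm $(\|a\|_A^2+\|ga\|_{Z'}^2)^{1/2}$. So a map $A/Z\to A'/Z'$ has kernel $(A\cap g^{-1}Z')/Z$, image $(gA+Z')/Z'$, and cokernel $A'/(gA+Z')$, and all of these are alphabets.

If the map is onto, write $a'=ga+z'$ with $\|a\|_A^2+\|z'\|_{Z'}^2$ minimal. The rule $a'\mapsto a$ is linear and takes $A'$ into $A$. It selects a preimage from each representative. If the map is also injective, the rule takes $Z'$ into $Z$ and defines the inverse map.

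Additivity of length is immediate from volumes. Since dimensions are $O(N)$, the usual volume argument shows that the covering number of $A^\circ$ by translates of $Z^\circ$ is $2^{\ell(M)+O(N)}$. A surjection carries covers to covers, up to constant dilations. Isomorphic alphabets thus have equal lengths up to $O(N)$.

*Counting and hashing.* For an alphabet of dimension $d$, use coordinates in which $Z^\circ$ is the ball of radius $\sqrt{N+d}$. Let $[x]$ be the nearest integer point to $x$. For a subalphabet $M'=A'/Z$ and a constant $c$, every translate of $cA'^\circ$ contains at most
$$2^{\ell(M')+O(N)}\tag{16}$$
integer points. Indeed, the unit cubes around these points lie in a constant dilation of that translate.

Take a prime $p$ larger than the number of integer points in $2cA'^\circ$, and at most twice that number. No nonzero such point vanishes modulo $p$, since otherwise the segment joining it to the origin would contain more than $p$ integer points. A random linear form modulo $p$ vanishes at each of them with probability $1/p$. So some linear *hash* $\chi:\mathbb Z^d\to\mathbb Z_p$, with $\log p\le\ell(M')+O(N)$, is injective on the integer points of every translate of $cA'^\circ$.

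*Using a network on group elements.* An input representative may lie in $cA^\circ$ rather than $A^\circ$. Cover $cA^\circ$ by $2^{O(N)}$ translates of $A^\circ$. Send the index of the translate over the side links and the remainder through the network.

An output representative may have an error in $cZ^\circ$ rather than $Z^\circ$. The transmitters send $\chi([g_{ij}x_i])$ and $\chi([g_{kj}x_k])$, using the $O(N)$-bit hash for $M'=0$. Node $j$ adds the hashes and recovers $[g_{ij}x_i]+[g_{kj}x_k]$ exactly. This differs from the noiseless output by at most $\sqrt d$, so its error lies in $Z^\circ$. Both corrections use only directions with $g_{ij}\ne0$.

*Rule (R4).* Suppose $\ell(M)\ge\ell(M')-O(N)$. Align the coordinates of $M$ with the principal axes of its signal ellipsoid. Let $\alpha_s$ be the ratios of its semi-axes to the noise radius. We may assume $\alpha_s\ge1$, and then $\ell(M)=\sum_s\log\alpha_s$.

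To simulate an elementary network over $M'$, each node rounds its input and hashes it to an integer below $p=2^{\ell(M')+O(N)}$. The hash is chosen to be injective on all sums of two rounded inputs. The node writes this integer in mixed radix, with radices $\lceil\alpha_s\rceil$ and one leading digit of $O(N)$ bits.

The leading digit goes over the side links. The other digits form an integer point of the signal ellipsoid of $M$ and go through the network. Each receiver obtains the exact digitwise sum, hence the sum of the hashes, hence the sum of the rounded inputs. The same digit representation shows that $\lambda\mathsf L_{ij}$ and $\lambda\mathsf B_i$ are equivalent to noiseless links of $\lambda$ bits.

*Rule (R2).* Node $i$ rounds its representative and sends the hash for $M'$. Node $j$ knows a translate of $cA'^\circ$ containing this integer point, and so recovers it. Nodes holding the same representative obtain the same preimage from the minimum-norm rule.

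*Rule (R3).* Transitivity and additivity are inherited from $\to$. Suppose $\mathsf G+\mathsf H\succeq\mathsf G'+\mathsf H$. By (5), $h$ copies of $\mathsf G$ and of the side links, with one copy of $\mathsf H$, simulate $h\mathsf G'$. One use of $\mathsf H$ can be simulated by finitely many bits in the directions of $\Gamma$, by sending the rounded contributions. For each channel, choose $h$ so large that this number is below $hN$. Then $N$ further side bits per use replace $\mathsf H$. ∎

## Appendix B: Proof of Proposition 3

Let $D$ be the diagram of $\mathsf G$. Label the edge between $T_i$ and $V_j$ by $(i,j)$, and let $U$ be the set of vertices both of whose edges lie in $\Gamma$. Then $D$ vanishes outside $U$. Any diagram supported on $U$ defines a network that uses only directions in $\Gamma$.

Take $(i,j)\notin\Gamma$. By transitivity, $(i,k)\notin\Gamma$ or $(k,j)\notin\Gamma$. Hence $U\subseteq\{T_j,V_i,T_k\}$ or $U\subseteq\{V_i,T_j,V_k\}$.

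If $U$ has no two adjacent vertices, $D$ is already a direct sum of one-vertex diagrams, and we put $D^*=D$. Otherwise, $\Gamma$ contains three consecutive edges. These join every pair of nodes, so Lemma 3 is available. We define a filtration of any diagram on $U$ as follows.

*Case 1: $U\subseteq\{T,V,T'\}$.* Let $Q,Q'\subseteq V$ be the kernels of the maps to $T,T'$. Take the subdiagrams generated by $Q\cap Q'$, by $Q+Q'$, and by $V$, followed by the whole diagram. The successive quotients are direct sums of diagrams on the arcs
$$\{V\};\qquad\{T,V\},\ \{V,T'\};\qquad\{T,V,T'\};\qquad\{T\},\ \{T'\}.$$
Arcs not contained in $U$ have zero alphabets.

*Case 2: $U=\{V,T,V'\}$.* Let $\varphi,\varphi'$ be the two maps and $I=\varphi V\cap\varphi'V'$. Take
$$(\ker\varphi,\,0,\,\ker\varphi')\subseteq(\varphi^{-1}I,\,I,\,\varphi'^{-1}I)\subseteq(V,\,\varphi V+\varphi'V',\,V')\subseteq(V,T,V').$$
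The successive quotients are direct sums of diagrams on the arcs
$$\{V\},\ \{V'\};\qquad\{V,T,V'\};\qquad\{V,T\},\ \{T,V'\};\qquad\{T\}.$$

In both cases, let $D^*$ be the direct sum of the successive quotients. It has the same vertex lengths, $\delta$, $\beta_i$, and image lengths $\ell(\varphi_{ij}V_j)$ as $D$.

Let $\Omega$ be the list of all arcs in $U$. The length attached to each arc in $D^*$ is a fixed linear combination of the numbers $\ell(D^\omega)$, $\omega\in\Omega$. In Case 1, these numbers give the vertex lengths and the lengths of $Q$, $Q'$, and $Q\cap Q'$. In Case 2, they give the vertex lengths, the two kernel lengths, and $\ell(\ker\varphi)+\ell(\ker\varphi')+\ell(I)$.

Form the surjection (9) for this list. By (10) and (R4),
$$\mathsf N(\hat D)\succeq\mathsf N(D^*)+\mathsf N(K^*).$$
The summand for $\{V\}$ in Case 1, or for $U$ in Case 2, provides a right inverse of $\Delta(\hat D)\to\Delta(D)$. So (11) holds.

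Next, $\mathsf N(K^*)\succeq\mathsf N(K)$ by repeated use of Lemma 3. In Case 1, every quotient after the first has $\Delta=0$. In Case 2, the first term of the filtration of $K$ vanishes, because $\hat D^\omega\to D^\omega$ is an isomorphism for $\omega=\{V\}$ and $\omega=\{V'\}$. Every quotient after the second has $\Delta=0$. Combining the three relations and cancelling $\mathsf N(K^*)$ gives $\mathsf N(D)\succeq\mathsf N(D^*)$.

Finally, apply Lemma 2 and write $\mathsf N(D^*)$ as elementary networks plus links. Only the link coefficients could be negative. The total coefficient of $\mathsf L_{ij}$ is
$$r_{ij}-\ell(T_i)-\ell(V_j)+\ell(\varphi_{ij}V_j)=\ell(\ker\pi_{ij})-\ell(\ker\varphi_{ij}).$$
This is nonnegative up to $O(N)$, because $\varphi_{ij}$ is a restriction of $\pi_{ij}$. It vanishes outside $\Gamma$, and the side links absorb the $O(N)$ error. ∎

## References

[1] E. C. van der Meulen, "Three-terminal communication channels," *Adv. Appl. Probab.*, 1971.

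[2] K. Shen, R. K. Farsani, and W. Yu, "Capacity limits of full-duplex cellular network," *IEEE Trans. Inf. Theory*, 2021, arXiv:1905.00944.

[3] A. Chaaban, H. Maier, A. Sezgin, and R. Mathar, "Three-way channels with multiple unicast sessions: Capacity approximation via network transformation," *IEEE Trans. Inf. Theory*, 2016, arXiv:1510.09046.

[4] J. Neu, A. Chaaban, A. Sezgin, and M.-S. Alouini, "Degrees-of-freedom of the MIMO three-way channel with node-intermittency," *IEEE Trans. Inf. Theory*, 2019, arXiv:1708.08161.

[5] A. M. Elmahdy *et al.*, "Asymmetric degrees of freedom of the full-duplex MIMO 3-way channel with unicast and broadcast messages," arXiv:1608.00209, 2016.

[6] L. Ong, "Capacity results for two classes of three-way channels," arXiv:1208.0063, 2012.

[7] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

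[8] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, 2011.

[9] S. Kannan, A. Raja, and P. Viswanath, "Approximately optimal wireless broadcasting," *IEEE Trans. Inf. Theory*, 2012.

[10] I. Devetak, A. W. Harrow, and A. Winter, "A resource framework for quantum Shannon theory," *IEEE Trans. Inf. Theory*, 2008.

[11] M. Auslander and S. O. Smalø, "Preprojective modules over Artin algebras," *J. Algebra*, 1980.

[12] C. Riedtmann, "Degenerations for representations of quivers with relations," *Ann. Sci. École Norm. Sup.*, 1986.

[13] R. Dedekind, "Über die von drei Moduln erzeugte Dualgruppe," *Math. Ann.*, 1900.

[14] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, 1979.

[15] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.

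[16] S. Jalali, M. Effros, and T. Ho, "On the impact of a single edge on the network coding capacity," in *Proc. Inf. Theory Appl. Workshop*, 2011.
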